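\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\bH}{\mathbf{H}}
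\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Flat Functions and Markovian Extensions]{Flat Functions and Markovian Extensions\\ of Infinite Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostenko, Mugnolo and Nicolussi proved that the minimal Kirchhoff Laplacian on an infinite metric graph has exactly one Markovian extension if and only if the graph has no end of finite volume. We give a short and self-contained proof. The values taken by a real $H^1$ function outside a large finite subgraph form a set of small measure, and collapsing this set shows that functions with compactly supported derivative are dense in $H^1$. A second change of the dependent variable shows that every Markovian extension has finite energy. The same tools yield the description of $H^1_0$, the lower bound on the deficiency indices and, if the number of finite volume ends is finite, the parametrization of all finite energy and all Markovian extensions.
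\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

The subject of this note is the boundary at infinity of a \emph{quantum graph}. On a metric graph $\cG$ with infinitely many edges, Kirchhoff conditions at the vertices need not determine a self-adjoint Laplacian. They do if $\cG$ is geodesically complete (see \cite{ekmn}), but in general the minimal Kirchhoff Laplacian $\bH_0$ has many self-adjoint extensions. The \emph{Markovian} ones describe the symmetric ways of continuing a Brownian motion after it has left all compact sets. On Euclidean domains, manifolds and weighted graphs, Markovian extensions lie between the Dirichlet and the Neumann Laplacian \cite{fot,gm,hklw}, so that their uniqueness amounts to the equality $H^1_0=H^1$.

For metric graphs, Kostenko, Mugnolo and Nicolussi \cite{kmn} found the geometry behind this equality. With $\gC_0(\cG)$ denoting the set of ends which have a neighborhood of finite volume, their main theorem reads
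\begin{equation}\label{eq:main}
\begin{split}
\gC_0(\cG)=\emptyset\ &\Longleftrightarrow\ H^1_0(\cG)=H^1(\cG)\\
&\Longleftrightarrow\ \bH_0\ \text{has a unique Markovian extension}\\
&\Longleftrightarrow\ \text{the Gaffney Laplacian is self-adjoint}.
\end{split}
\end{equation}
More precisely, they showed that $H^1_0(\cG)$ consists of the $H^1$ functions vanishing on $\gC_0(\cG)$, and they parametrized the Markovian extensions when $\gC_0(\cG)$ is finite. Their proof starts from a Sobolev embedding along paths and defines boundary values along rays. It then proves continuity on the Freudenthal compactification, distinguishing cases by the lengths of rays, and combines compactness of that space with a truncation argument from \cite{ghklw}. For the comparison of a Markovian extension with the Neumann Laplacian the reader is referred to the proofs in \cite{gm,hklw}. The later papers \cite{dkmpt,kn21} take the result from \cite{kmn}, and a weighted setting is developed in \cite{kn22}. We are not aware of a proof along different lines.

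Our proof consists in composing a real function $f$ with two piecewise affine maps of the real line. The first map \emph{collapses} the set of values which $f\in H^1(\cG)$ takes outside a finite subgraph. This set is small since $(f^2)'$ is integrable, and so $f$ is approximated in $H^1$ by \emph{flat} functions, that is, by functions whose derivative has compact support. If $\gC_0(\cG)=\emptyset$, a flat function in $L^2$ must itself have compact support, and hence $H^1_0=H^1$. No embedding theorem, rays or compactification are involved. The second map \emph{folds} the line so that $f$ vanishes at all vertices of a finite subgraph while $|f'|$ is unchanged. The folded function can be cut off at no cost, which gives the comparison with the Neumann Laplacian.

Let us indicate where the ingredients come from. Flat functions were introduced in this context by Carlson \cite{car08,car12}. He proved that they are uniformly dense in the continuous functions on a compact, weakly connected completion, and he used them as test functions to define fluxes through the boundary, as we do in Section~\ref{sec:fe}. We have not found their density in $H^1$ of an arbitrary metric graph in the literature. A close relative, stated in terms of flows, is the uniqueness theorem of Georgakopoulos \cite{geo} for networks of finite total resistance. The truncation in \cite{ghklw,kmn} is a collapse of a single interval at the origin, and the weak convergence argument we use is standard for Dirichlet forms \cite[\S1.4]{fot}. Contractions with slopes $\pm1$ appear, for another purpose, in the proof of \cite[Theorem~6.11(iv)]{kmn}, and our formula for them is McShane's \cite{mcs}.

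The article is arranged as follows. Section~\ref{sec:qg} fixes the setting. Section~\ref{sec:H1} contains the collapsing argument and the description of $H^1_0(\cG)$ (Theorem~\ref{th:H10}). In Section~\ref{sec:def} we read off the bound on the deficiency indices, without the maximum principle used in \cite{kmn}. Section~\ref{sec:markov} contains the folding argument and completes the proof of \eqref{eq:main} (Corollary~\ref{cor:main}). In Section~\ref{sec:fe} we parametrize finite energy and Markovian extensions, and here surjectivity of the normal derivative turns out to be unnecessary. Thus we recover Theorems~3.10, 3.12, 4.1, 5.4, 6.11 and Corollary~5.5 of \cite{kmn} under the original hypotheses, and no result of that paper is used. Its kernel estimates and its examples are not treated here.

\subsection*{Notation}
$z^\ast$ is the complex conjugate of $z$, and $|J|$ is the Lebesgue measure of $J\subseteq\R$. Infinite cardinalities and dimensions are all denoted by $\infty$. Norms and inner products without a subscript are those of $L^2(\cG)$.

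\section{Quantum graphs}\label{sec:qg}

\subsection{Metric graphs}
Our standing assumption is that of \cite{kmn}.

\begin{hypothesis}
The graph $(\cV,\cE)$ is infinite, connected, locally finite and simple, and every edge $e$ has a length $|e|\in(0,\infty)$.
\end{hypothesis}

The metric graph $\cG$ is obtained by gluing the intervals $[0,|e|]$ at the vertices. Its Lebesgue measure is denoted by $\vol$, and $\cE_v$ is the set of edges at $v\in\cV$.

Fix a root vertex. For $n\ge0$, let $\cF_n$ be the union of the closed edges having an endpoint at combinatorial distance at most $n$ from the root. These finite subgraphs exhaust $\cG$, and $\cF_n$ lies in the interior of $\cF_{n+1}$. We call the connected components of $\cG\setminus\cF_n$ the \emph{$n$-components}. Each of them is open, has finite boundary and contains the interior of an edge of $\cF_{n+1}$. In particular, there are finitely many $n$-components. An $n$-component is called \emph{infinite} if it contains infinitely many edges.

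\subsection{Graph ends}

\begin{definition}
An \emph{end} of $\cG$ is an equivalence class of decreasing sequences $(V_k)$ of non-empty open connected sets with compact boundaries and $\bigcap_k\overline{V_k}=\emptyset$. Two sequences are equivalent if every member of either one contains a member of the other. An end has \emph{finite volume} if $\vol(V_k)<\infty$ for some $k$. We write $\gC(\cG)$ for the set of ends and $\gC_0(\cG)$ for the set of finite volume ends.
\end{definition}

All we need about ends is their usual description by components.

\begin{lemma}\label{lem:ends}
Every end $\gamma$ has a unique representative $(U_n(\gamma))_{n\ge0}$ in which $U_n(\gamma)$ is an $n$-component. The sets $U_n(\gamma)$, $\gamma\in\gC(\cG)$, are exactly the infinite $n$-components.
\end{lemma}

\begin{proof}
Let $(V_k)$ represent $\gamma$. By compactness, $V_k$ misses $\cF_n$ for large $k$, and so it lies in an $n$-component $U_n$ which depends only on $\gamma$ and $n$. Conversely, if $\partial V_k\subseteq\cF_n$, then $U_n$ meets $V_k$ but not $\partial V_k$, whence $U_n\subseteq V_k$. This proves the first claim. Clearly $U_n$ is infinite. Finally, every infinite $n$-component contains an infinite $(n+1)$-component, since there are only finitely many $(n+1)$-components. Iterating, we obtain a sequence which represents an end.
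\end{proof}

\subsection{Sobolev spaces and the Kirchhoff Laplacian}\label{ss:lap}
Orient the edges arbitrarily. Let $H^1_{\loc}(\cG)$ be the space of continuous functions which belong to $H^1(e)$ on every edge. Those with
\[
\|f\|_{H^1}^2:=\|f\|^2+\|f'\|^2<\infty
\]
form the Hilbert space $H^1(\cG)$, and those with compact support form the subspace $H^1_c(\cG)$.

The \emph{maximal Kirchhoff Laplacian} $\bH$ acts by $\bH f=-f''$. Its domain consists of the continuous, edgewise $H^2$ functions with $f,f''\in L^2(\cG)$ and
\begin{equation}\label{eq:kirchhoff}
\sum_{e\in\cE_v}f_e'(v)=0,\qquad v\in\cV,
\end{equation}
where $f'_e(v)$ is the derivative at $v$ in the direction into $e$. Its restriction to compactly supported functions is $\bH_0^0$, and the closure $\bH_0$ of $\bH_0^0$ is the \emph{minimal Kirchhoff Laplacian}. Testing first inside an edge and then near a vertex gives two standard facts. We have $\bH_0^\ast=\bH$ (cf.\ \cite{car08}), and for $f\in H^1_{\loc}(\cG)\cap L^2(\cG)$ and $h\in L^2(\cG)$,
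\begin{equation}\label{eq:weak}
f\in\dom(\bH),\ \bH f=h\quad\Longleftrightarrow\quad \int_\cG f'\,(w')^\ast=\langle h,w\rangle\ \ \text{for all } w\in H^1_c(\cG).
\end{equation}

Let $H^1_0(\cG)$ be the closure of $\dom(\bH^0_0)$ in $H^1(\cG)$. Every $w\in H^1_c(\cG)$ is an $H^1$ limit of functions in $\dom(\bH_0^0)$ supported in a fixed finite subgraph: keep the vertex values, and on each edge approximate $w'$ by test functions with the same integral. Hence $H^1_0(\cG)$ is also the closure of $H^1_c(\cG)$.

We use the representation theorem \cite[Theorem~VI.2.1]{kato}. A densely defined, closed, semi-bounded form $\gt$ determines a self-adjoint operator $A$, whose domain is a core for $\gt$, and $Af=h$ means that $f\in\dom(\gt)$ and $\gt[f,g]=\langle h,g\rangle$ for all $g\in\dom(\gt)$. The form $\|f'\|^2$ on $H^1_0(\cG)$ and on $H^1(\cG)$ thus gives the \emph{Friedrichs extension} $\bH_F$ and the \emph{Neumann extension} $\bH_N$, respectively. By \eqref{eq:weak}, both are restrictions of the \emph{Gaffney Laplacian}
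\[
\bH_G:=\bH\upharpoonright\big(\dom(\bH)\cap H^1(\cG)\big).
\]
(Again by \eqref{eq:weak}, this is the operator $\nabla_D^\ast\nabla_N$ of \cite{kmn}.) Since $\bH_0^\ast=\bH$, the self-adjoint extensions of $\bH_0$ are the self-adjoint restrictions of $\bH$.

A \emph{normal contraction} is a $1$-Lipschitz map $\psi\colon\R\to\R$ with $\psi(0)=0$. If $f\in H^1_{\loc}(\cG)$ is real, then $\psi\circ f\in H^1_{\loc}(\cG)$ and
\begin{equation}\label{eq:chain}
|\psi\circ f|\le|f|,\qquad |(\psi\circ f)'|\le|f'|\quad\text{a.e.}
\end{equation}
We call $\psi$ a \emph{fold} if it has finitely many affine pieces, all of slope $\pm1$. For a fold the second inequality is an equality, because $f'=0$ a.e.\ on each level set of $f$.

\section{Flat functions and $H^1_0(\cG)$}\label{sec:H1}

\subsection{Collapsing the values near infinity}
The following lemma is the heart of the matter.

\begin{lemma}\label{lem:flat}
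Let $f\in H^1(\cG)$ be real and put $J_n:=f(\cG\setminus\cF_n)$. Then
\begin{equation}\label{eq:range}
|J_n|^2\le 2\,\|f\|^2_{H^1(\cG\setminus\cF_n)}\longrightarrow0\qquad(n\to\infty).
\end{equation}
Moreover, $f$ is the limit in $H^1(\cG)$ of functions $f_n$ such that $f_n$ is constant on every $n$-component $U$, the constant being zero if $\inf_U|f|=0$.
\end{lemma}

\begin{proof}
The set $J_n$ is the union of the finitely many intervals $f(U)$. It is covered by the intervals $f(e)$, $e\not\subseteq\cF_n$. Among sets of given measure, the integral of $|t|$ is smallest on an interval centered at $0$. Using this and the substitution $t=f(x)$ between a minimum and a maximum point of $f$ on $e$, we get
\[
\frac{|J_n|^2}{2}\le\int_{J_n}2|t|\,dt\le\sum_{e\not\subseteq\cF_n}\int_{f(e)}2|t|\,dt\le\sum_{e\not\subseteq\cF_n}\int_e2|f||f'|\le\|f\|^2_{H^1(\cG\setminus\cF_n)}.
\]
Now set
\[
\psi_n(s):=\int_0^s\mathbf 1_{\R\setminus J_n}(t)\,dt,\qquad f_n:=\psi_n\circ f.
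\]
The normal contraction $\psi_n$ is constant on each interval $\overline{f(U)}$, and the constant is zero if this interval contains $0$. So $f_n$ has the stated form. Since $|f-f_n|\le\min(|f|,|J_n|)$, we have $f_n\to f$ in $L^2(\cG)$. By \eqref{eq:chain}, $\|f_n\|_{H^1}\le\|f\|_{H^1}$. Hence $f_n\to f$ weakly in $H^1(\cG)$, and
\[
\|f-f_n\|_{H^1}^2\le2\langle f,f-f_n\rangle_{H^1}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Boundary values and description of $H^1_0(\cG)$}
Let $f\in H^1(\cG)$ be real and let $\gamma$ be an end. By \eqref{eq:range}, the nested intervals $\overline{f(U_n(\gamma))}$ shrink to a point, which we denote by $f(\gamma)$. Thus
\begin{equation}\label{eq:trace}
|f(\gamma)-f(x)|\le\sqrt2\,\|f\|_{H^1(\cG\setminus\cF_n)},\qquad x\in U_n(\gamma).
\end{equation}
For complex $f$ we treat real and imaginary parts separately. Evaluation at a fixed point $x\in U_0(\gamma)$ is bounded on $H^1(\cG)$, and hence so is $f\mapsto f(\gamma)$.

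\begin{remark}
By \eqref{eq:trace}, these values extend $f$ continuously to the end compactification. In particular, they are the boundary values of \cite[Definition~3.4]{kmn}.
\end{remark}

Next, let $U$ be an $n$-component of finite volume. As in \cite{kmn}, we smooth its indicator function. Let $\chi_U$ equal $1$ at the vertices in $U$ and $0$ at all other vertices, and on each edge interpolate by the polynomial of degree at most three whose derivative vanishes at both endpoints. Then $\chi_U=0$ outside $U$ and $\chi_U=1$ on $U\setminus\cF_{n+1}$. Therefore,
\begin{equation}\label{eq:chi}
\chi_U\in\dom(\bH)\cap H^1(\cG),\qquad
\chi_U(\gamma)=\begin{cases}1,&U_n(\gamma)=U,\\0,&U_n(\gamma)\ne U.\end{cases}
\end{equation}

\begin{theorem}\label{th:H10}
Let $\cG$ be a metric graph.
\begin{enumerate}[(i)]
\item If $\gamma\notin\gC_0(\cG)$, then $f(\gamma)=0$ for all $f\in H^1(\cG)$. On every finite subset of $\gC_0(\cG)$, arbitrary values are attained by a function in $\dom(\bH)\cap H^1(\cG)$.
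\item $H^1_0(\cG)=\{f\in H^1(\cG)\,|\ f(\gamma)=0\ \text{for all}\ \gamma\in\gC(\cG)\}$.
\end{enumerate}
In particular, $H^1_0(\cG)=H^1(\cG)$ if and only if $\gC_0(\cG)=\emptyset$.
\end{theorem}

\begin{proof}
(i) If $f(\gamma)\neq0$, then $|f|\ge|f(\gamma)|/2$ on some $U_n(\gamma)$, and this set has finite volume because $f\in L^2(\cG)$. For finitely many ends in $\gC_0(\cG)$ and large $n$, the sets $U_n(\gamma)$ are distinct and of finite volume, so \eqref{eq:chi} gives the second claim.

(ii) The bounded functionals $f\mapsto f(\gamma)$ vanish on $H^1_c(\cG)$ and hence on $H^1_0(\cG)$. Conversely, suppose that $f$ vanishes at all ends. We may take $f$ real. By Lemma~\ref{lem:ends}, $\inf_U|f|=0$ for every infinite $n$-component $U$. Hence the functions $f_n$ of Lemma~\ref{lem:flat} have compact support, and $f\in H^1_0(\cG)$.
\end{proof}

\section{Deficiency indices}\label{sec:def}

Since $\bH_0\ge0$, both of its deficiency indices $\mathrm n_\pm(\bH_0)$ equal $\dim\ker(\bH+1)$ (see \cite[Chapter~3]{schm}).

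\begin{theorem}\label{th:def}
We have $\mathrm n_\pm(\bH_0)\ge\#\gC_0(\cG)$, with equality if and only if $\gC_0(\cG)$ is infinite or $\dom(\bH)\subseteq H^1(\cG)$.
\end{theorem}

\begin{proof}
By \eqref{eq:weak}, $\ker(\bH+1)\cap H^1(\cG)$ is the orthogonal complement of $H^1_0(\cG)$ in $H^1(\cG)$. By Theorem~\ref{th:H10}, its dimension is $\#\gC_0(\cG)$. This gives the inequality, and also equality if $\gC_0(\cG)$ is infinite. If $\gC_0(\cG)$ is finite, equality means that $\ker(\bH+1)\subseteq H^1(\cG)$. This is equivalent to $\dom(\bH)\subseteq H^1(\cG)$, since every $f\in\dom(\bH)$ is the sum of $(\bH_F+1)^{-1}(\bH+1)f\in H^1_0(\cG)$ and an element of $\ker(\bH+1)$.
\end{proof}

\section{Markovian extensions}\label{sec:markov}

A densely defined, closed, non-negative form $\gt$ in an $L^2$ space is a \emph{Dirichlet form} if it is invariant under complex conjugation and if
\[
\psi\circ f\in\dom(\gt),\qquad \gt[\psi\circ f]\le\gt[f]
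\]
for all real $f\in\dom(\gt)$ and all normal contractions $\psi$ (see \cite[Theorem~1.4.1]{fot} for equivalent definitions). Invariance under conjugation gives $\gt[f]=\gt[\operatorname{Re}f]+\gt[\operatorname{Im}f]$. If density of the domain is not required, one speaks of a Dirichlet form \emph{in the wide sense}.

A self-adjoint extension of $\bH_0$ is \emph{Markovian} if its form is a Dirichlet form. Both $\bH_N$ and $\bH_F$ are Markovian, by \eqref{eq:chain} and because normal contractions preserve the zero boundary values in Theorem~\ref{th:H10}(ii). They are the two extreme cases.

\begin{theorem}\label{th:extreme}
Let $\wt\bH$ be a Markovian extension of $\bH_0$ with form $\gt$. Then $\bH_N\le\wt\bH\le\bH_F$. More precisely,
\[
H^1_0(\cG)\subseteq\dom(\gt)\subseteq H^1(\cG)\qquad\text{and}\qquad\|f'\|^2\le\gt[f],\quad f\in\dom(\gt),
\]
with equality for $f\in H^1_0(\cG)$.
\end{theorem}

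\begin{proof}
Since $\gt$ is closed and $\gt[w]=\|w'\|^2$ on $\dom(\bH_0^0)$, the claims about $H^1_0(\cG)$ hold. Moreover,
\begin{equation}\label{eq:local}
\gt[g,w]=\int_\cG g'\,(w')^\ast,\qquad g\in\dom(\gt)\cap H^1_{\loc}(\cG),\quad w\in H^1_c(\cG).
\end{equation}
Indeed, both sides equal $\langle g,\bH_0w\rangle$ if $w\in\dom(\bH^0_0)$, and the general case follows by the approximation in Section~\ref{ss:lap}.

Let $f\in\dom(\gt)\cap H^1_{\loc}(\cG)$ be real and fix $n$. The set $S:=\{0\}\cup f(\cV\cap\cF_n)$ is finite, so $\dist(\cdot,S)$ is a fold. Thus $g:=\dist(f,S)$ belongs to $\dom(\gt)\cap H^1_{\loc}(\cG)$ and satisfies $\gt[g]\le\gt[f]$ and $|g'|=|f'|$ a.e. Since $g$ vanishes at all vertices of $\cF_n$, we have $w:=g\mathbf 1_{\cF_n}\in H^1_c(\cG)$. By \eqref{eq:local},
\[
0\le\gt[g-w]=\gt[g]-\int_{\cF_n}|g'|^2\le\gt[f]-\int_{\cF_n}|f'|^2.
\]
Letting $n\to\infty$ and adding real and imaginary parts, we get $\|f'\|^2\le\gt[f]$ on $\dom(\gt)\cap H^1_{\loc}(\cG)$. This space contains $\dom(\wt\bH)$, which is a core for $\gt$. As $H^1(\cG)$ is complete, the inequality extends to all of $\dom(\gt)$.
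\end{proof}

We can now finish the proof of \eqref{eq:main}.

\begin{corollary}\label{cor:main}
For every metric graph $\cG$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\cG$ has no finite volume ends,
\item $H^1_0(\cG)=H^1(\cG)$,
\item $\bH_0$ has exactly one Markovian extension,
\item $\bH_G$ is self-adjoint,
\item $\bH_G$ is symmetric.
\end{enumerate}
In this case $\bH_F=\bH_N=\bH_G$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:H10} gives (i)$\Leftrightarrow$(ii). Condition (ii) says that $\bH_F=\bH_N$, so Theorem~\ref{th:extreme} gives (ii)$\Leftrightarrow$(iii). If (ii) holds, then $\bH_G=\bH_F$ by \eqref{eq:weak}, which implies (iv) and hence (v). If $\bH_G$ is symmetric, it coincides with each of its self-adjoint restrictions $\bH_F$ and $\bH_N$, and (ii) follows.
\end{proof}

\section{Finite energy extensions}\label{sec:fe}

A self-adjoint extension of $\bH_0$ has \emph{finite energy} if its domain lies in $H^1(\cG)$. By Theorem~\ref{th:extreme}, this includes all Markovian extensions. In this section we assume that $\#\gC_0(\cG)<\infty$. Fix $m$ such that the sets $U_m(\gamma)$, $\gamma\in\gC_0(\cG)$, are distinct and of finite volume, and write $\chi_\gamma:=\chi_{U_m(\gamma)}$. The boundary values of $\chi_\gamma$ are $1$ at $\gamma$ and $0$ at all other ends.

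\subsection{Normal derivatives}
For $f\in\dom(\bH)$ and $\gamma\in\gC_0(\cG)$ we define
\begin{equation}\label{eq:normal}
\partial_\nu f(\gamma):=\int_\cG\big(f'\chi_\gamma'+f''\chi_\gamma\big).
\end{equation}
The integrand is integrable, since $\chi_\gamma'$ has compact support. Put $\cH:=\ell^2(\gC_0(\cG))$ and
\[
\Gamma_0f:=\big(f(\gamma)\big)_{\gamma\in\gC_0(\cG)},\qquad\Gamma_1f:=\big(\partial_\nu f(\gamma)\big)_{\gamma\in\gC_0(\cG)}.
\]
The map $\Gamma_0\colon H^1(\cG)\to\cH$ is bounded and surjective.

\begin{proposition}
For all $f\in\dom(\bH)\cap H^1(\cG)$ and $g\in H^1(\cG)$,
\begin{equation}\label{eq:green}
\langle f',g'\rangle-\langle\bH f,g\rangle=\langle\Gamma_1f,\Gamma_0g\rangle_\cH.
\end{equation}
\end{proposition}

\begin{proof}
For $g\in H^1_0(\cG)$ both sides vanish, by \eqref{eq:weak} and Theorem~\ref{th:H10}. For $g=\chi_\gamma$ this is \eqref{eq:normal}. In general, $g-\sum_\gamma g(\gamma)\chi_\gamma\in H^1_0(\cG)$ by Theorem~\ref{th:H10}.
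\end{proof}

The next lemma shows that \eqref{eq:normal} is the normal derivative of \cite[Definition~6.3]{kmn}. For a subgraph, $\partial$ denotes the set of its vertices that are incident to an edge outside it.

\begin{lemma}
Let $\gamma\in\gC_0(\cG)$ and let $(\cG_k)$ be a decreasing sequence of connected subgraphs with finite boundaries. Suppose that each $\cG_k$ contains some $U_j(\gamma)$ and each $U_j(\gamma)$ contains some $\cG_k$. Then for all $f\in\dom(\bH)$,
\[
\partial_\nu f(\gamma)=\lim_{k\to\infty}\sum_{v\in\partial\cG_k}\ \sum_{e\in\cE_v,\ e\subseteq\cG_k}f_e'(v).
\]
\end{lemma}

\begin{proof}
An end $\gamma'$ with $U_m(\gamma')=U_m(\gamma)$ has finite volume and hence equals $\gamma$. By Lemma~\ref{lem:ends}, for $j\ge m$ the only infinite $j$-component in $U_m(\gamma)$ is $U_j(\gamma)$. Thus $\chi_\gamma$ vanishes on all but finitely many edges outside $\cG_k$. For large $k$ we also have $\chi_\gamma=1$ on $\cG_k$. Integration by parts and \eqref{eq:kirchhoff} then give
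\begin{align*}
\int_{\cG\setminus\cG_k}\big(f'\chi_\gamma'+f''\chi_\gamma\big)&=-\sum_{v\in\cV}\chi_\gamma(v)\sum_{e\in\cE_v,\ e\not\subseteq\cG_k}f_e'(v)\\
&=\sum_{v\in\partial\cG_k}\ \sum_{e\in\cE_v,\ e\subseteq\cG_k}f_e'(v).
\end{align*}
It remains to note that $\bigcap_k\cG_k=\emptyset$.
\end{proof}

\subsection{Parametrization of the extensions}
Let $C$ and $D$ be operators in $\cH$ which satisfy the Rofe-Beketov conditions
\begin{equation}\label{eq:RB}
CD^\ast=DC^\ast,\qquad\rank(C|D)=\dim\cH.
\end{equation}
Put $\cM:=\ran(D^\ast)$ and let $D^{-1}$ be the inverse of $D\colon\cM\to\ran(D)$. Then $B:=D^{-1}C|_\cM$ is a self-adjoint operator in $\cM$ (Lemma~\ref{lem:CD}). Define the forms
\begin{align*}
\wh\gt_{C,D}[y]&:=\langle By,y\rangle_\cH,&&y\in\cM,\\
\gt_{C,D}[f]&:=\|f'\|^2+\wh\gt_{C,D}[\Gamma_0f],&&f\in H^1(\cG),\ \Gamma_0f\in\cM.
\end{align*}

\begin{theorem}\label{th:CD}
Suppose that $\#\gC_0(\cG)<\infty$ and that $C,D$ satisfy \eqref{eq:RB}.
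\begin{enumerate}[(i)]
\item The form $\gt_{C,D}$ is closed and bounded from below.
\item Its operator $\bH_{C,D}$ is the self-adjoint extension of $\bH_0$ with domain
\[
\{f\in\dom(\bH)\cap H^1(\cG)\,|\ C\Gamma_0f+D\Gamma_1f=0\}.
\]
\item Every finite energy extension of $\bH_0$ equals $\bH_{C,D}$ for some such $C,D$.
\item $\bH_{C,D}$ is Markovian if and only if $\wh\gt_{C,D}$ is a Dirichlet form in the wide sense on $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $U=U_k(\gamma)$ with $\gamma\in\gC_0(\cG)$ and $k\ge m$. Integrating $f'$ along simple paths in $U$ shows that $|f(\gamma)|\le\inf_U|f|+\int_U|f'|$, whence
\[
|f(\gamma)|\le\vol(U)^{-1/2}\|f\|+\vol(U)^{1/2}\|f'\|.
\]
Since $\vol(U_k(\gamma))\to0$, there is a constant $c$ with $|\wh\gt_{C,D}[\Gamma_0f]|\le\frac12\|f'\|^2+c\|f\|^2$. So $\gt_{C,D}$ is bounded from below, and its form norm is equivalent to the $H^1$ norm. Its domain is closed in $H^1(\cG)$, which proves (i).

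(ii) The form domain contains $H^1_c(\cG)$, so $\bH_{C,D}\subseteq\bH_G$ by \eqref{eq:weak}. By \eqref{eq:green}, a function $f\in\dom(\bH_G)$ belongs to $\dom(\bH_{C,D})$ exactly when $\Gamma_0f\in\cM$ and
\[
\langle B\Gamma_0f+\Gamma_1f,\Gamma_0g\rangle_\cH=0,\qquad g\in\dom(\gt_{C,D}).
\]
Here $\Gamma_0g$ runs through $\cM$, and the claim follows from Lemma~\ref{lem:CD}.

(iii) Let $\wt\bH$ be a finite energy extension and let $P$ be the orthogonal projection onto $\cM:=\Gamma_0\dom(\wt\bH)$. By \eqref{eq:green},
\[
\langle\Gamma_1f,\Gamma_0g\rangle_\cH=\langle\Gamma_0f,\Gamma_1g\rangle_\cH,\qquad f,g\in\dom(\wt\bH).
\]
Hence $B\Gamma_0f:=-P\Gamma_1f$ is a well-defined self-adjoint operator in $\cM$. Let $C,D$ correspond to $\cM$ and $B$ as in Lemma~\ref{lem:CD}. Then $\wt\bH\subseteq\bH_{C,D}$ by (ii), and equality holds because both operators are self-adjoint.

(iv) The surjection $\Gamma_0$ commutes with conjugation and with normal contractions. So either form is invariant under conjugation if the other one is, and the ``if'' part follows from \eqref{eq:chain}.

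For the converse we follow the idea of \cite{kmn}. Let $y\in\cM$ be real, let $\varphi$ be a normal contraction, and let $S$ consist of $0$ and the entries of $y$. Then
\[
\psi(s):=\min_{a\in S}\big(\varphi(a)+|s-a|\big)
\]
is a fold which agrees with $\varphi$ on $S$. For $f:=\sum_\gamma y(\gamma)\chi_\gamma$ we therefore have $\Gamma_0(\psi\circ f)=\varphi\circ y$ and $\|(\psi\circ f)'\|=\|f'\|$. If $\gt_{C,D}$ is a Dirichlet form, it follows that $\varphi\circ y\in\cM$ and $\wh\gt_{C,D}[\varphi\circ y]\le\wh\gt_{C,D}[y]$. The choice $\varphi=0$ shows that $\wh\gt_{C,D}$ is non-negative.
\end{proof}

\appendix
\section{Boundary conditions in finite dimensions}

For completeness, we prove the standard piece of linear algebra used above (cf.\ \cite[Chapter~14]{schm}).

\begin{lemma}\label{lem:CD}
Let $\dim\cH<\infty$ and let $C,D$ satisfy \eqref{eq:RB}. Then $B=D^{-1}C|_\cM$ is a self-adjoint operator in $\cM=\ran(D^\ast)$, and
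\[
Cy+Dz=0\quad\Longleftrightarrow\quad y\in\cM\ \text{ and }\ By+z\perp\cM.
\]
Every self-adjoint operator $B$ in a subspace $\cM\subseteq\cH$ arises in this way.
\end{lemma}

\begin{proof}
Since $C\cM=\ran(DC^\ast)\subseteq\ran(D)$, the operator $B$ is well defined and $DB=C$ on $\cM$. It is self-adjoint because $\langle BD^\ast x,D^\ast x\rangle_\cH=\langle CD^\ast x,x\rangle_\cH$ is real. For $y\in\cM$ we have $Cy+Dz=D(By+z)$, and $\ker(D)=\cM^\perp$. This proves ``$\Leftarrow$''. Both conditions define subspaces of $\cH\times\cH$ of dimension $\dim\cH$, so they are equivalent. For the last claim take $D=P$ and $C=BP+I-P$, where $P$ is the orthogonal projection onto $\cM$.
\end{proof}

\end{document}
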